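\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\Oi}{{\Omega^{\mathrm o}}}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\Li}{L_{\mathrm o}}
\newcommand{\Lb}{L_{\partial}}
\newcommand{\eE}{\mathcal E}
\newcommand{\dD}{\mathcal D}
\newcommand{\uU}{\mathcal U}
\newcommand{\wW}{\mathcal W}
\newcommand{\nN}{\mathcal N}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\Ent}{\mathrm{Ent}_\mu}
\newcommand{\Lip}{\mathrm{Lip}_1(d)}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

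\title[Wentzell heat flow and the JKO scheme]{A boundary that cannot be stretched: Wentzell heat flow and the JKO scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bormann, Monsaingeon, Renger and von Renesse proved that the Wentzell heat flow with weak boundary diffusion is not the JKO gradient flow of the entropy for any Cheeger-regular metric. We give an elementary proof, which works directly with the minimization problem in the scheme and needs neither the Cheeger energy nor heat kernel asymptotics. It also removes the regularity assumption on the metric.
\end{abstract}
\maketitle

\section{Introduction}

Jordan, Kinderlehrer and Otto~\cite{JKO} constructed the heat flow by repeatedly minimizing the sum of the entropy and a quadratic transport cost. Prompted by a question of Sturm~\cite{Sturm}, Bormann, Monsaingeon, Renger and von Renesse~\cite{BMRR} asked whether every reversible diffusion arises in this way, if one is free to choose the metric on the state space. Their answer is negative. The heat flow with Wentzell boundary conditions and boundary diffusivity $a<1$ is not the limit of such a scheme for any metric that makes the state space \emph{Cheeger-regular} \cite[Theorem~4.6]{BMRR}. This note gives a simpler proof of that theorem.

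\smallskip

The argument in~\cite{BMRR}, the only one known to us, rests on three substantial results. The limit of the scheme is identified with the flow of the Cheeger energy by the theory of Ambrosio, Gigli and Savar\'e~\cite{AGS14}. The metric is then recovered from the flow by the short-time asymptotics of Hino and Ram\'irez~\cite{HR}, which is where Cheeger-regularity is needed. Finally, a contradiction comes from comparison with the case $a=1$, treated by Casteras, Monsaingeon and Santambrogio~\cite{CMS}.

\smallskip

We use none of these results, and rely only on textbook analysis. Testing each step of the scheme with an explicit competitor, we show that the largest factor by which the metric stretches Euclidean lengths must be $1$ in the interior and $a^{-1/2}$ on the boundary. The second factor cannot exceed the first, because boundary curves are limits of interior curves. Hence $a\ge1$. Nothing is required of the metric beyond separability and measurability, so the resulting Theorem~\ref{thm:main} is also stronger than the original.

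\smallskip

The tools have familiar origins. The competitor, a push-forward along a smooth flow, is the one used in~\cite{JKO}. The estimate it yields is a weak form of De~Giorgi's energy-dissipation inequality, see \cite[Chapters~2 and~3]{AGS08}. We localize this estimate by composing with a fine sawtooth function, a known device which is applied to energy measures in \cite[Section~3]{Sasaya}, for instance.

\section{The Setting: Wentzell heat flow and its Dirichlet form}

Let $\Om\subset\mathbb R^m$, $m\ge2$, be the closure of a bounded domain $\Oi$ with smooth connected boundary $\pO$. We call $\Oi$ and $\pO$ the two \emph{strata}. They carry the Lebesgue measure $\lambda$ and the surface measure $\sigma$, and $\mu=c(\lambda+\sigma)$ is normalized to have mass one. The symbols $\nabla$ and $\dive$ denote the Euclidean operators on $\Oi$ and the tangential ones on $\pO$. For fixed $a>0$ put
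\[
\eE(f,g):=\int\kappa\,\nabla f\cdot\nabla g\rd\mu,
\qquad
\kappa:=\begin{cases}1&\text{on }\Oi,\\ a&\text{on }\pO.\end{cases}
\]
The domain $\dD$ of this Dirichlet form is the closure of $C^1(\Om)$ in the form norm. In particular every $f\in\dD$ is of class $H^1$ on each stratum, and $f|_\pO$ is the trace of $f|_\Oi$. Let $(P_t)$ be the associated semigroup on $L^2(\mu)$. The \emph{Wentzell heat flow} started at $u\mu$ is $t\mapsto (P_tu)\mu$. Its density $v=P_tu$ solves the Fokker--Planck equation
\[
\partial_tv=\Delta v\quad\text{in }\Oi,
\qquad
\partial_tv=a\Delta^\tau v-\partial_Nv\quad\text{on }\pO,
\]
with $\Delta^\tau$ the Laplace--Beltrami operator and $N$ the outer normal. The boundary condition goes back to~\cite{Wentzell}, and the corresponding sticky-reflecting diffusion is constructed from $\eE$ in~\cite{GV}.

\smallskip

We need three standard facts, for which see \cite[Sections~1.3 and~1.4]{FOT} and \cite[Chapter~4]{EG}.

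\begin{itemize}
\item[(A)] Write $\eE_t(f,g):=\frac1t\int f\,(g-P_tg)\rd\mu$. By the spectral theorem, $f\in L^2(\mu)$ belongs to $\dD$ if $\sup_{t>0}\eE_t(f,f)<\infty$, and $\eE_t(f,g)\to\eE(f,g)$ as $t\to0$ for $f,g\in\dD$.

\item[(B)] The space $\dD\cap L^\infty(\mu)$ is stable under products and under composition with continuous, piecewise $C^1$ functions. The product and chain rules hold, and $\nabla f=0$ a.e.\ on each level set of $f$.

\item[(C)] If $f\in\dD$ and $|\nabla f|\le\ell$ a.e.\ on $\Oi$, then $f$ agrees $\mu$-a.e.\ with a Euclidean Lipschitz function on $\Om$, and $|\nabla f|\le\ell$ also holds $\sigma$-a.e.\ on $\pO$.
\end{itemize}

To see (C), extend the Lipschitz version of $f|_\Oi$ continuously to $\Om$. Its boundary values are the trace, so it equals $f$ $\mu$-a.e. Along a smooth curve $\gamma$ in $\Oi$ it changes by at most $\ell\cdot\length(\gamma)$. The same then holds for $\gamma$ in $\pO$, by approximation with the curves $\gamma-\varepsilon N(\gamma)$.

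\section{No JKO scheme for the Wentzell heat flow below the threshold \texorpdfstring{$a=1$}{a=1}}

From now on $d$ is a separable metric on $\Om$ whose open sets are $\mu$-measurable.\footnote{It need not induce the Euclidean topology. By Lusin's theorem the identity map into $(\Om,d)$ is continuous, and hence a homeomorphism, on Euclidean compact sets of almost full measure. The two Borel $\sigma$-algebras therefore have the same $\mu$-completion. As all our measures are absolutely continuous with respect to $\mu$, we need not distinguish them.} Let $\wW$ be its quadratic Wasserstein distance. The entropy of a probability measure is $\Ent(v\mu)=\int v\log v\rd\mu$, and is $+\infty$ if there is no density. We write $\Lip$ for the set of \emph{bounded} functions that are $1$-Lipschitz for $d$, and $\uU$ for the set of probability densities $u$ with $\log u$ bounded.

\begin{definition}\label{def:jko}
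A JKO scheme with step $h>0$ is a sequence of probability measures with
\[
\rho_n\in\argmin_\nu\Big\{\frac1{2h}\wW^2(\nu,\rho_{n-1})+\Ent(\nu)\Big\},\qquad n\ge1.
\]
We set $\rho^h(t):=\rho_{\lceil t/h\rceil}$. The metric $d$ \emph{generates the Wentzell heat flow} if for every $u\in\uU$ there are JKO schemes with $\rho_0=u\mu$, along some sequence $h\to0$, such that $\rho^h(t)\to(P_tu)\mu$ weakly for every $t>0$. Weak convergence may refer either to $d$ or to the Euclidean topology.
\end{definition}

\begin{remark}\label{rem:compare}
The representation excluded in \cite[Theorem~4.6]{BMRR} asks for more. There the convergence is locally uniform in time, all initial data of finite entropy are allowed, and $(\Om,d,\mu)$ is a Cheeger-regular metric measure space. Our standing assumptions on $d$ hold in every metric measure space.
\end{remark}

\subsection{Heuristics via the energy-dissipation inequality}

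This paragraph serves only as motivation. Suppose that $d$ multiplies all lengths in one stratum by a constant $L$. Measured with $d$, the velocity $-\kappa\nabla\log u$ of the flow has size $\kappa L|\nabla\log u|$, and the entropic force has size $L^{-1}|\nabla\log u|$. Entropy is dissipated at the rate $\kappa|\nabla\log u|^2$. In a gradient flow the squares of speed and force add up to at most twice the dissipation, so we expect
\[
\kappa^2L^2+L^{-2}\le2\kappa .
\]
This forces $L=\kappa^{-1/2}$. We shall prove the same inequality for an arbitrary metric, with $L$ its \emph{largest} stretching factor on the stratum.

\subsection{A speed bound and its localization}

Call a bounded measurable function $b$ \emph{admissible} if there is a constant $C$ such that, for every $h\in(0,1)$ and every $\rho$ of finite entropy, some competitor $\nu$ satisfies
\begin{equation}\label{eq:adm}
\frac1h\wW^2(\nu,\rho)+2\Ent(\nu)\le2\Ent(\rho)+h\int b\rd\rho+Ch^2 .
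\end{equation}
The choice $\nu=\rho$ shows that $b=0$ is admissible.

\begin{lemma}\label{lem:speed}
If $d$ generates the Wentzell heat flow, then $\Lip\subset\dD$, and for every admissible $b$
\begin{equation}\label{eq:speed}
\eE(f,u)^2\le\int\big(2\kappa|\nabla\log u|^2+b\big)\,u\rd\mu
\qquad\text{for all }f\in\Lip,\ u\in\uU\cap\dD .
\end{equation}
\end{lemma}

\begin{proof}
Fix $f\in\Lip$, $u\in\uU$ and $t>0$. Take the schemes of Definition~\ref{def:jko} and put $M=\lceil t/h\rceil$. Integrating $f(x)-f(y)$ against a coupling gives $|\int f\rd(\rho_{n-1}-\rho_n)|\le\wW(\rho_n,\rho_{n-1})$. By minimality, \eqref{eq:adm} holds with $(\nu,\rho)=(\rho_n,\rho_{n-1})$. We sum over $n$ and use Cauchy--Schwarz to get
\begin{align*}
\frac1{Mh}\Big(\int f\rd(\rho_0-\rho_M)\Big)^2
&\le\frac1h\sum_{n=1}^M\wW^2(\rho_n,\rho_{n-1})\\
&\le2\Ent(\rho_0)-2\Ent(\rho_M)+h\sum_{n=0}^{M-1}\int b\rd\rho_n+CMh^2\\
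&\le2\int\log u\rd(\rho_0-\rho_M)+\int_0^t\!\!\int b\rd\rho^h(s)\rd s+O(h).
\end{align*}
The last line uses Jensen's inequality in the form $\Ent(\rho_M)\ge\int\log u\rd\rho_M$.

The entropy does not increase along the scheme, so the densities of $\rho^h(s)$ are uniformly integrable. By the Dunford--Pettis theorem, $\rho^h(s)\to(P_su)\mu$ therefore holds against every bounded measurable function. Letting $h\to0$ and dividing by $t$, we obtain
\begin{equation}\label{eq:finite}
\eE_t(f,u)^2\le2\,\eE_t(\log u,u)+\frac1t\int_0^t\!\!\int b\,P_su\rd\mu\rd s .
\end{equation}

Now let $g\in\Lip$ and take $u=1+\varepsilon(g-\int g\rd\mu)$. For small $\varepsilon>0$ we have $u\in\uU$, and both $u$ and $\log u$ lie in $\Lip$. Apply \eqref{eq:finite} with $b=0$. The choice $f=\log u$ gives $\eE_t(\log u,u)\le2$, and then the choice $f=u$ gives $\eE_t(u,u)\le2$. By (A), $u$ and hence $g$ belong to $\dD$. Thus $\Lip\subset\dD$, and \eqref{eq:speed} follows from (A) and (B) by letting $t\to0$ in \eqref{eq:finite}.
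\end{proof}

The next lemma turns an integrated bound of this kind into a pointwise one.

\begin{lemma}\label{lem:local}
Suppose that $\Lip\subset\dD$ and that $K\in L^\infty(\mu)$ satisfies
\begin{equation}\label{eq:K}
\eE(f,u)^2\le\int K\,|\nabla\log u|^2\,u\rd\mu
\qquad\text{for all }f\in\Lip,\ u\in\uU\cap\dD .
\end{equation}
Then every $f\in\Lip$ satisfies $\kappa^2|\nabla f|^2\le K$ $\mu$-a.e.\ on $\{\nabla f\ne0\}$.
\end{lemma}

\begin{proof}
Let $\chi\in C^1(\Om)$ be a positive probability density. For $k\ge1$ define
\[
f_k:=\dist(f,k^{-2}\mathbb Z),
\qquad
u_k:=\frac{\chi\,e^{kf_k}}{\int\chi\,e^{kf_k}\rd\mu}.
\]
Then $f_k\in\Lip$, and (B) gives $|\nabla f_k|=|\nabla f|$ a.e.\ and $u_k\in\uU\cap\dD$. Since $0\le kf_k\le1/k$, we have $u_k\to\chi$ uniformly. Moreover
\[
k^{-1}\nabla\log u_k=\nabla f_k+k^{-1}\nabla\log\chi .
\]
Insert $(f_k,u_k)$ in \eqref{eq:K}, divide by $k^2$ and let $k\to\infty$. This yields
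\[
\Big(\int\kappa|\nabla f|^2\chi\rd\mu\Big)^2\le\int K|\nabla f|^2\chi\rd\mu .
\]
By bounded pointwise approximation the same holds for $\chi=\mathbf 1_B/\mu(B)$, where $B$ is any open Euclidean ball centred in $\Om$. Shrinking $B$, the differentiation theorem for the Radon measure $\mu$ \cite[Section~1.7]{EG} gives $\kappa^2|\nabla f|^4\le K|\nabla f|^2$ $\mu$-a.e.
\end{proof}

\subsection{Non-existence of a generating metric}

By Remark~\ref{rem:compare}, the following statement contains \cite[Theorem~4.6]{BMRR}.

\begin{theorem}\label{thm:main}
Let $a\in(0,1)$. No separable metric $d$ on $\Om$ with $\mu$-measurable open sets generates the Wentzell heat flow. In particular, no metric for which $(\Om,d,\mu)$ is Cheeger-regular does so.
\end{theorem}

\begin{proof}
Let $a>0$ and suppose that $d$ generates the flow. We show that $a\ge1$.

\smallskip
\emph{Step 1: the stretching factors.} Define
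\[
\Li:=\sup_{f\in\Lip}\|\nabla f\|_{L^\infty(\Oi,\lambda)},
\qquad
\Lb:=\sup_{f\in\Lip}\|\nabla f\|_{L^\infty(\pO,\sigma)},
\]
and let $L$ be the function equal to $\Li$ on $\Oi$ and to $\Lb$ on $\pO$. The two lemmas, with $b=0$ and $K=2\kappa$, give $\Li\le\sqrt2$. By (C),
\begin{equation}\label{eq:order}
\Lb\le\Li .
\end{equation}
Let $(z_i)$ be dense for $d$. The functions $f_{ij}=\min\{d(z_i,\cdot),j\}$, $i,j\in\mathbb N$, lie in $\Lip$, and $d(x,y)=\sup_{i,j}|f_{ij}(x)-f_{ij}(y)|$. Outside a single $\mu$-null set $\nN$ they all agree with their Euclidean Lipschitz versions from (C), whose gradients are bounded by $L$. Hence
\begin{equation}\label{eq:length}
d(x,y)\le L(x)\length(\gamma)
\end{equation}
whenever $x,y\notin\nN$ are joined by a smooth curve $\gamma$ within one stratum. Applied to two distinct points of $\pO\setminus\nN$, this shows that $\Lb>0$. So $L$ is positive and finite on both strata.

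\smallskip
\emph{Step 2: a better competitor.} Let $\xi$ be a smooth vector field on $\Om$ that is tangent to $\pO$. Its flow $\Phi_h$ restricts to a diffeomorphism of each stratum, with Jacobian $J_h$ satisfying $\log J_h=h\dive\xi+O(h^2)$. The trajectory from $x$ to $\Phi_h(x)$ has length $h|\xi(x)|+O(h^2)$, and for $\mu$-a.e.\ $x$ neither endpoint lies in $\nN$. Given $\rho$ of finite entropy, put $\nu=(\Phi_h)_\#\rho$. A change of variables and \eqref{eq:length} give
\begin{align*}
\Ent(\nu)&=\Ent(\rho)-\int\log J_h\rd\rho=\Ent(\rho)-h\int\dive\xi\rd\rho+O(h^2),\\
\wW^2(\nu,\rho)&\le\int d\big(x,\Phi_h(x)\big)^2\rd\rho(x)\le h^2\int L^2|\xi|^2\rd\rho+O(h^3),
\end{align*}
with errors uniform in $\rho$. Thus $b=L^2|\xi|^2-2\dive\xi$ is admissible.

Insert this $b$ in \eqref{eq:speed} and integrate by parts on each stratum. No boundary terms appear, because $\xi\cdot N=0$ and $\pO$ is a closed manifold. For $f\in\Lip$ and $u\in\uU\cap\dD$ we get
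\[
\eE(f,u)^2\le\int\big(2\kappa|\nabla\log u|^2+L^2|\xi|^2+2\,\xi\cdot\nabla\log u\big)\,u\rd\mu .
\]
We may let $\xi\to-L^{-2}\nabla\log u$ in $L^2(\mu)$. Indeed, first approximate this field on $\pO$ by a smooth tangent field, then extend the latter smoothly to $\Om$, and finally correct its interior values by a field in $C_c^\infty(\Oi;\mathbb R^m)$. In the limit, \eqref{eq:K} holds with $K=2\kappa-L^{-2}$.

\smallskip
\emph{Step 3: conclusion.} By Lemma~\ref{lem:local}, every $f\in\Lip$ satisfies $\kappa^2|\nabla f|^2\le2\kappa-L^{-2}$ a.e.\ on $\{\nabla f\neq0\}$. As $L>0$, taking the supremum over $f$ on each stratum gives $\kappa^2L^2\le2\kappa-L^{-2}$, that is,
\[
(\kappa L-L^{-1})^2\le0 .
\]
Therefore $\Li=1$ and $\Lb=a^{-1/2}$, and \eqref{eq:order} yields $a\ge1$.
\end{proof}

\end{document}
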